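# Orbital variety closures in $\mathfrak{sl}_n$ are rarely unions of orbital varieties

Claude

*Autonomous unpublished manuscript*

Mathematics Subject Classifications: 05E10, 17B08, 17B10

**Abstract.** Melnikov conjectured that the closure of an orbital variety in $\mathfrak{sl}_n$ is a union of orbital varieties. We disprove this for every $n\ge 12$. The conjecture holds for Young tableaux with two columns or two rows, and we show that it fails with three columns and with three rows. For almost every tableau, the closure meets some nilpotent orbit in a component whose dimension is too small by at least a constant times $n$. In contrast, we prove that the associated variety of a simple highest weight module meets every boundary orbit of codimension two in a union of orbital varieties. It follows that almost no orbital variety of $\mathfrak{sl}_n$ has a weak quantization.

## 1. Introduction

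**1.1** Let $\mathbf G=GL_n(\mathbb C)$, let $\mathbf B$ be its upper triangular subgroup, and let $\mathfrak n$ be the space of strictly upper triangular matrices. Groups act on matrices by conjugation. Write $\mathcal O_\lambda$ for the nilpotent orbit of Jordan type $\lambda$. We draw the Jordan blocks as rows and denote the column lengths by $\lambda'_k$. For $x\in\mathcal O_\lambda$ one has
$$\lambda'_k=\operatorname{rk}x^{k-1}-\operatorname{rk}x^k,\qquad \dim\mathcal O_\lambda=n^2-\sum_k(\lambda'_k)^2 .$$

The irreducible components of $\mathcal O_\lambda\cap\mathfrak n$ are the *orbital varieties* of $\mathcal O_\lambda$. They are Lagrangian [J] and are indexed by the standard tableaux of shape $\lambda$ [Sp]. For a generic point of $\mathcal V_T$, the Jordan type of the leading $k\times k$ block is the shape occupied by $1,\dots,k$ in $T$.

**1.2** To describe $\overline{\mathcal V}_T$ one must answer two questions. The first is which orbital varieties it contains. Melnikov [M4] answered this for two columns and for two rows, and Hinich and Joseph [HJ] gave a homological criterion in general.

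The second is whether it contains anything else. Outside type $A$ this can happen [M6]. For type $A$ the expected answer was the following ([M6, 1.2]; see also [M1] and [M3, 1.7]).

**Conjecture** (Melnikov). *Every orbital variety closure in $\mathfrak{sl}_n$ is a union of orbital varieties.*

This was known for Richardson orbital varieties [M2], for nilpotent order 2, that is for two columns [M5, 4.5], and for $n\le 6$.

**1.3** For $x\in\overline{\mathcal V}_T$ define the *defect*
$$\delta(T,x)=\tfrac12\dim\mathbf Gx-\dim_x\big(\overline{\mathcal V}_T\cap\mathbf Gx\big),\qquad \delta(T)=\max_x\delta(T,x).$$
The integer $\delta(T,x)$ is nonnegative. It vanishes exactly when $x$ belongs to an orbital variety contained in $\overline{\mathcal V}_T$. So the conjecture says that $\delta(T)=0$ for all $T$.

**1.4** Consider the tableaux
$$T_1=\begin{matrix}1&3&5&7\\2&4&9&11\\6&8\\10&12\end{matrix}\qquad\quad
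T_2=\begin{matrix}1&3&5\\2&6&7\\4&9&11\\8&12&13\\10\\14\end{matrix}\qquad\quad
T_3=\begin{matrix}1&2&3&5&9&11\\4&6&7&8\\10&12&13&14\end{matrix}$$

**Theorem.**

(i) *For each pair $(T,\mu)$ in the table, $\overline{\mathcal V}_T\cap\mathcal O_\mu$ has an irreducible component of dimension $\frac12\dim\mathcal O_\mu-1$.*

| $T$ | $\dim\mathcal V_T$ | $\mu$ | $\frac12\dim\mathcal O_\mu$ |
|---|---|---|---|
| $T_1$ | 52 | $(4,3,3,2)$ | 51 |
| $T_2$ | 64 | $(3,3,3,2,2,1)$ | 63 |
| $T_3$ | 79 | $(5,5,4)$ | 78 |

(ii) *The conjecture fails for every orbit whose diagram contains the shape of $T_1$, $T_2$ or $T_3$. In particular it fails for every $n\ge12$.*

(iii) *If $T$ has at most two rows or at most two columns, then $\delta(T)=0$.*

(iv) *There is $c>0$ such that the proportion of standard tableaux with $n$ boxes satisfying $\delta(T)\ge cn$ tends to $1$ as $n\to\infty$.*

The two-column half of (iii) is Melnikov's theorem. The tableau $T_2$ shows that it does not extend to nilpotent order 3.

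**1.5** Our second theorem connects the defect with the orbit method. The associated variety $V(L)$ of a simple highest weight module $L$ is a union of closures of orbital varieties of a single orbit $\mathcal O_L$. Following Joseph (see [JM]), call $\mathcal V$ *weakly quantizable* if $\overline{\mathcal V}=V(L)$ for some such $L$.

The irreducibility of associated varieties asserted in [M0] would have made every orbital variety of $\mathfrak{sl}_n$ weakly quantizable. Williamson [Wi] disproved that assertion by exhibiting a module for $\mathfrak{sl}_{12}$ with integral highest weight and reducible associated variety. We give a geometric obstruction that applies to all highest weights.

**Theorem.** *Let $L$ be any simple highest weight module of $\mathfrak{sl}_n$, and let $\mathcal O\subset\overline{\mathcal O}_L$ be an orbit of codimension two. Then $V(L)\cap\mathcal O$ is a union of orbital varieties.*

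**Corollary.** *None of $\mathcal V_{T_1},\mathcal V_{T_2},\mathcal V_{T_3}$ is weakly quantizable. The proportion of weakly quantizable orbital varieties in $\mathfrak{sl}_n$ tends to $0$.*

**1.6** The three examples have a common mechanism. Near a suitable point, a slice to $\overline{\mathcal V}_T$ has two independent parameters $v,r$, and the Jordan type drops only at $v=r=0$. This locus has codimension two in the slice, whereas an orbital variety of the smaller orbit would have codimension one.

The choice of examples was guided by known discrepancies between canonical and geometric bases. The pairs of commuting $2\times2$ matrices in 3.3 are modelled on the Kashiwara–Saito singularity [KS] and its interpretation in [GLS]. The tableau $T_1$ is the recording tableau of the permutation $y$ in [Wi]. The triangle in 3.6 comes from the hexagonal web of Khovanov and Kuperberg [KK]. No result of these four papers is used in the proofs.

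We do not know whether $12$ is the least $n$ for which the conjecture fails, or whether theorem 1.5 holds in higher codimension.

**1.7** Section 2 recalls the projections to Levi factors and gives two estimates for the defect. Section 3 constructs the three examples. Section 4 treats two rows and large tableaux, completing the proof of theorem 1.4. Theorem 1.5 and its corollary are proved in section 5.

## 2. Projections to Levi factors

**2.1** For an interval $I\subset\{1,\dots,n\}$, let $x_I$ be the diagonal block of $x$ indexed by $I$. Let $\pi_I(T)$ be the tableau obtained by deleting the entries outside $I$ by jeu de taquin and renumbering. If $T$ is the insertion tableau of a word, then $\pi_I(T)$ is the insertion tableau of its subword in the letters of $I$ (see [M4, 2.11]).

A division of $\{1,\dots,n\}$ into intervals $I_1,\dots,I_k$ defines a standard parabolic subalgebra $\mathfrak l\oplus\mathfrak m$, a Levi subgroup $\mathbf L$, and a projection $\pi:\mathfrak l\oplus\mathfrak m\to\mathfrak l$. By [M1, 4.1.1],
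$$\pi(\overline{\mathcal V}_T)=\overline{\mathcal V}_{\pi_{I_1}(T)}\times\dots\times\overline{\mathcal V}_{\pi_{I_k}(T)}.$$
The matrix $\pi(x)$ is a limit of conjugates of $x$ by diagonal matrices. Hence $\pi(x)\in\overline{\mathbf Gx}$ and $\pi(\overline{\mathcal V}_T)\subset\overline{\mathcal V}_T$.

**2.2** In type $A$, a nonempty intersection of a nilpotent orbit $\mathcal O$ with the nilradical of a parabolic subalgebra has pure dimension $\frac12\dim\mathcal O$ ([Sp], [M2, 2.3]). The next lemma is a known consequence; compare [Ha].

**Lemma.** *Let $y\in\mathfrak l$ be nilpotent and let $Y\subset\mathbf Ly$ be locally closed. At every point $x$ of $\mathcal O\cap(Y+\mathfrak m)$,*
$$\dim_x\big(\mathcal O\cap(Y+\mathfrak m)\big)=\dim_{\pi(x)}Y+\tfrac12(\dim\mathcal O-\dim\mathbf Ly).$$

**Proof.** All nilpotent orbits of $\mathbf L$ are Richardson. Choose a parabolic subgroup $\mathbf R\subset\mathbf L$ such that $\mathbf Ry$ is open in its nilradical $\mathfrak r$. Then $\dim\mathfrak r=\frac12\dim\mathbf Ly$.

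The set $\mathcal O\cap(\mathbf Ry+\mathfrak m)$ is open in $\mathcal O\cap(\mathfrak r+\mathfrak m)$, so it has pure dimension $\frac12\dim\mathcal O$. It is a homogeneous bundle over $\mathbf Ry$. Its fibre $\mathcal O\cap(y+\mathfrak m)$ therefore has pure dimension $\frac12(\dim\mathcal O-\dim\mathbf Ly)$. This is also the fibre of the homogeneous bundle $\mathcal O\cap(\mathbf Ly+\mathfrak m)\to\mathbf Ly$, and restricting that bundle to $Y$ gives the formula. ∎

**2.3** The next statement is a quantitative version of the passage to Levi factors in [M6, 3.5].

**Proposition.** *For disjoint intervals $I_1,\dots,I_k$ one has $\delta(T)\ge\sum_j\delta(\pi_{I_j}(T))$.*

**Proof.** After adding singletons we may use the notation of 2.1. Choose $y_j$ attaining $\delta(\pi_{I_j}(T))$, and put $y=(y_1,\dots,y_k)\in\pi(\overline{\mathcal V}_T)\subset\overline{\mathcal V}_T$.

Let $x\in\overline{\mathcal V}_T\cap\mathbf Gy$ be near $y$. By semicontinuity, $\operatorname{rk}x_{I_j}^s\ge\operatorname{rk}y_j^s$ for all $j,s$. The sums over $j$ satisfy the opposite inequality, because $\pi(x)\in\overline{\mathbf Gy}$. So all these ranks agree, and $\pi(x)$ lies in $Y=\pi(\overline{\mathcal V}_T)\cap\mathbf Ly$. Lemma 2.2 now gives
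$$\delta(T,y)\ge\tfrac12\dim\mathbf Ly-\dim_yY=\sum_j\delta(\pi_{I_j}(T)).\qquad∎$$

**2.4 Lemma.** *Every component of $\overline{\mathcal V}\cap\mathcal O$ has dimension at least $\dim\mathcal O-\dim\mathcal V$.*

**Proof.** Consider $\mathbf G\times^{\mathbf B}\overline{\mathcal V}\to\overline{\mathbf G\mathcal V}$. The source is irreducible and the target has dimension $2\dim\mathcal V$. So every component of a fibre has dimension at least $\dim\mathbf G/\mathbf B-\dim\mathcal V$.

For $x\in\overline{\mathcal V}\cap\mathcal O$, the fibre over $x$ is $\{g\mathbf B:g^{-1}xg\in\overline{\mathcal V}\}$. Its dimension at the base point is $\dim\mathbf G/\mathbf B+\dim_x(\overline{\mathcal V}\cap\mathcal O)-\dim\mathcal O$. ∎

## 3. Three closures with positive defect

**3.1** Call a morphism of irreducible varieties *good* if it is flat and its nonempty fibres are irreducible. Flat morphisms are universally open, so under a good morphism the preimage of an irreducible closed set is irreducible or empty. In particular, a composite of good morphisms is good. Taking preimages also preserves local codimensions.

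Let $\mathbf P$ be a standard parabolic subgroup with nilradical $\mathfrak m$. Call $\sigma:\Sigma\to\mathfrak m$ a *slice* if the action map $\mathbf P\times\Sigma\to\mathfrak m$ is good.

**Lemma.** *Let $\sigma$ be a slice and let $\mathcal C\subset\Sigma$ be closed and irreducible. Suppose that $\sigma(\mathcal C)\subset\overline{\mathcal O}_\lambda$ and*
$$\operatorname{codim}_\Sigma\mathcal C=\dim\mathfrak m-\tfrac12\dim\mathcal O_\lambda.$$
*Then $\overline{\mathbf P\sigma(\mathcal C)}=\overline{\mathcal V}$ for an orbital variety $\mathcal V$ of $\mathcal O_\lambda$, and $\sigma^{-1}(\overline{\mathcal V})=\mathcal C$. If $s\in\mathcal C$ and $\sigma(s)\in\mathcal O$, then the codimension of $\overline{\mathcal V}\cap\mathcal O$ in $\overline{\mathcal V}$ at $\sigma(s)$ equals that of $\mathcal C\cap\sigma^{-1}(\mathcal O)$ in $\mathcal C$ at $s$.*

**Proof.** The set $Y=\overline{\mathbf P\sigma(\mathcal C)}$ is irreducible and lies in $\overline{\mathcal O}_\lambda\cap\mathfrak n$. Hence $\dim Y\le\frac12\dim\mathcal O_\lambda$, with equality only if $Y$ is the closure of an orbital variety of $\mathcal O_\lambda$.

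The preimage of $Y$ under the action map is $\mathbf P\times\sigma^{-1}(Y)$. Thus $\sigma^{-1}(Y)$ is irreducible, and its codimension is $\dim\mathfrak m-\dim Y\ge\operatorname{codim}\mathcal C$. Since it contains $\mathcal C$, it equals $\mathcal C$, and the inequality is an equality. The last assertion follows from flatness. ∎

**3.2** Our slices consist of block bidiagonal matrices, which are relatives of the slices of Mirković and Vybornov [MV].

Let $\mathbf Q\supset\mathbf P$ correspond to a coarser decomposition $\mathbb C^n=E_1\oplus\dots\oplus E_k$. Write $\mathbf P=\mathbf U\rtimes\mathbf H$, where $\mathbf U$ is the unipotent radical of $\mathbf Q$ and $\mathbf H$ preserves each $E_j$. Let $\mathfrak d$ be the set of $x\in\mathfrak m$ such that $xE_j\subset E_j\oplus E_{j-1}$ for all $j$, and the component $E_j\to E_{j-1}$ is injective for $j\ge3$. Assume that $\mathfrak d$ is nonempty.

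**Lemma.** *The action map $\mathbf U\times\mathfrak d\to\mathfrak m$ is good.*

**Proof.** Put $W_j=E_1\oplus\dots\oplus E_j$. The group $\mathbf U$ acts simply transitively on the splittings $W_j=W_{j-1}\oplus E'_j$. So $\mathbf U\times\mathfrak d$ is the variety of pairs consisting of $x\in\mathfrak m$ and a splitting that satisfies the two conditions above.

Given $x$, choose $E'_k,E'_{k-1},\dots,E'_2$ in turn. The choices of $E'_k$ form an affine space. Once $E'_j$ is chosen, with $j\ge3$, let $\phi:E'_j\to W_{j-1}$ be the corresponding component of $x$. One can continue exactly when $\phi$ is injective modulo $W_{j-2}$, which is an open condition. Then $E'_{j-1}$ can be any complement to $W_{j-2}$ in $W_{j-1}$ containing the image of $\phi$. These complements form an affine space of constant dimension.

The map is therefore a composite of open immersions and affine bundles. ∎

**3.3** In the first two examples all blocks of $\mathbf P$ have size 2, and we write matrices with entries in $\mathrm{Mat}_2$. We use two observations.

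First, write $\mathfrak d=\mathfrak u\times R$, where $\mathfrak u$ and $R$ consist of the diagonal and superdiagonal parts with respect to $\mathbf Q$. Suppose that $\dim\mathbf H=\dim R$, and that $\rho:\mathrm{Mat}_2\to R$ is an embedding such that, for all $h\in\mathbf H$ and all $y$,
$$h\rho(y)h^{-1}\in\rho(\mathrm{Mat}_2)\iff h=\operatorname{diag}(g,\dots,g)\text{ for some }g\in GL_2.\tag{1}$$
Then the nonempty fibres of $\mathbf H\times\mathrm{Mat}_2\to R$ are isomorphic to $GL_2$. This is a morphism of smooth varieties with fibres of the expected dimension, so it is flat. By lemma 3.2, $\Sigma=\mathfrak u\times\rho(\mathrm{Mat}_2)$ is a slice.

Second, let $\mathcal K^\circ\subset\mathrm{Mat}_2\times\mathrm{Mat}_2$ be the set of pairs
$$(y,\zeta)=(v+N,\ rN),\qquad v,r\in\mathbb C,\quad v\ne1,\quad N\neq0,\quad N^2=0.$$
It is irreducible of dimension 4. In its closure $\mathcal K$ it is the open subset where $y$ is not scalar and $\operatorname{tr}y\ne2$. Put $\beta=(1-y)\zeta$. On $\mathcal K^\circ$ one has $\beta=(1-v)\zeta$ and
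$$d:=\operatorname{rk}\begin{pmatrix}\zeta&y\\0&\zeta\end{pmatrix}=\begin{cases}1&\text{if }v=r=0,\\2&\text{otherwise.}\end{cases}\tag{2}$$
Indeed, for $v\ne0$ the matrix $y$ is invertible and $\zeta y^{-1}\zeta=0$. For $v=0$ the matrix in (2) is $\left(\begin{smallmatrix}r&1\\0&r\end{smallmatrix}\right)\otimes N$.

**3.4** We prove theorem 1.4 (i) for $T_1$. Let $n=12$, and let $\mathbf Q$ group the six blocks as $1\,|\,23\,|\,45\,|\,6$. For $(y,\zeta)\in\mathcal K$ put
$$x=\begin{pmatrix}
0&y-1&1&0&0&0\\
0&0&\zeta&0&1&0\\
0&0&0&1&0&0\\
0&0&0&0&\beta&1\\
0&0&0&0&0&1\\
0&0&0&0&0&0\end{pmatrix}.$$
For arbitrary $y\in\mathrm{Mat}_2$, let $\rho(y)$ be this matrix with $\zeta=\beta=0$.

Here $\dim\mathbf H=\dim R=32$. To check (1), note that the component $E_3\to E_2$ of $\rho(y)$ is antidiagonal, which forces $h$ to be block diagonal. The five entries equal to $1$ then force its six blocks to coincide.

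Thus $\Sigma$ is a slice of dimension 12, and the matrices $x$ form a closed subvariety $\mathcal C\cong\mathcal K$ of codimension 8. For $\lambda=(4,4,2,2)$ we have $\dim\mathfrak m-\frac12\dim\mathcal O_\lambda=60-52=8$.

We now compute on $\mathcal K^\circ$. Block rows $1,2,3,5$ of $x$ have total rank 8, and row 4 is $\beta$ times row 2 plus row 5. So $\operatorname{rk}x=8$. After deleting zero block rows and columns,
$$x^2=\begin{pmatrix}-\beta&1&y-1&0\\0&\zeta&0&1\\0&0&\beta&1\\0&0&0&\beta\end{pmatrix},\qquad
x^3=\begin{pmatrix}-\beta&\beta&y\\0&0&\zeta\\0&0&\beta\end{pmatrix},\qquad x^4=0.$$
The block rows $R_i$ of $x^2$ satisfy $R_3=R_2-\zeta R_1$ and $R_4=\beta R_2$. Hence $x,x^2,x^3$ have ranks $8,4,d$. By (2), the Jordan type is $(4,4,2,2)$ unless $v=r=0$, in which case it is $\mu=(4,3,3,2)$.

Lemma 3.1 gives an orbital variety $\mathcal V$ of dimension 52 such that $\overline{\mathcal V}\cap\mathcal O_\mu$ has a component of dimension 50.

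For generic $v,r$, the leading blocks of sizes $2,4,\dots,10$ have types
$$(1,1),\ (2,2),\ (3,2,1),\ (4,2,2),\ (4,3,2,1).$$
Since $\mathcal V\subset\mathfrak m$, each entry $2j$ of its tableau is in a lower row than $2j-1$. So $\mathcal V=\mathcal V_{T_1}$.

**3.5** For $T_2$, let $n=14$ and let $\mathbf Q$ group the seven blocks as $12\,|\,345\,|\,67$. Put
$$x=\begin{pmatrix}
0&\beta&1&y&0&0&0\\
0&0&1&1&1&0&0\\
0&0&0&-\beta&-\zeta&0&0\\
0&0&0&0&\zeta&0&1\\
0&0&0&0&0&1&0\\
0&0&0&0&0&0&\beta\\
0&0&0&0&0&0&0\end{pmatrix},$$
and define $\rho(y)$ as before. Now $\dim\mathbf H=\dim R=48$.

Suppose $h$ satisfies the left side of (1). The component $E_3\to E_2$ shows that $h$ preserves the opposite flag in $E_2$, so $h$ is block diagonal on $E_2\oplus E_3$. The zero in position $(1,5)$ shows that it is block diagonal on $E_1$. The entries equal to $1$ make all its blocks equal.

So $\Sigma$ is a slice of dimension 24, and $\mathcal C\cong\mathcal K$ has codimension 20. For $\lambda=(3^4,1^2)$ we have $\dim\mathfrak m-\frac12\dim\mathcal O_\lambda=84-64=20$.

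On $\mathcal K^\circ$, row 3 of $x$ is $\zeta$ times the difference of rows 1 and 2, and row 6 is $\beta$ times row 4. Hence $\operatorname{rk}x=8$. Further, $x^3=0$, and the nonzero part of $x^2$ is
$$\begin{pmatrix}\beta&0&0&0&y\\0&-\beta&0&1&1\\0&0&0&-\zeta&-\beta\\0&0&0&\zeta&0\\0&0&0&0&\beta\end{pmatrix}.$$
Here $R_3=-R_4-R_5$ and $\zeta R_2-R_4=(0,0,0,0,\zeta)$, so the rank is $2+d$. The Jordan type is therefore $(3^4,1^2)$ unless $v=r=0$, in which case it is $(3^3,2^2,1)$. Lemma 3.1 gives a component of dimension $64-2=62$.

The generic types of the leading blocks of sizes $2,4,\dots,12$ are
$$(1,1),\ (2,1,1),\ (3,2,1),\ (3,3,1,1),\ (3,3,2,1,1),\ (3,3,3,2,1).$$
So the tableau is $T_2$.

**3.6** For $T_3$ we use configurations in the projective plane. Let $E=\mathbb C^3$. Let $\mathcal M$ be the variety of tuples $(F_0,\dots,F_5;\xi_1,\dots,\xi_4)$, where $F_j\subset E$ has dimension 2 for even $j$ and dimension 1 for odd $j$, and $\xi_j\in\operatorname{Hom}(E/F_j,F_j)$. Then $\dim\mathcal M=20$.

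A point of $\mathcal M$ defines an operator $x$ on
$$E/F_0\oplus E\oplus E\oplus E\oplus E\oplus F_5.$$
Number the summands $0,\dots,5$. The diagonal blocks of $x$ are $0,\xi_1,\dots,\xi_4,0$, and its superdiagonal blocks are induced by the identity of $E$.

Let $\mathbf Q$ have block sizes $(1,3,3,3,3,1)$ and let $\mathbf P$ have block sizes $(1,1,2,2,1,1,2,2,1,1)$. Let $\Sigma\to\mathcal M$ be the principal $\mathbf H$-bundle of bases of the six summands adapted to $F_1,\dots,F_4$. Taking the matrix of $x$ gives an $\mathbf H$-equivariant map $\sigma:\Sigma\to\mathfrak d$. It is a principal $GL(E)$-bundle over the open set where the first superdiagonal block is nonzero. By lemma 3.2, $\sigma$ is a slice.

As $\mathbf H$ is connected, we may apply lemma 3.1 to subvarieties of $\mathcal M$ by passing to their preimages in $\Sigma$. For $\lambda=(6,4,4)$ the required codimension is $87-79=8$.

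Choose a basis $e_1,e_2,e_3$ of $E$, with matrix units $e_{ij}$, and nonzero scalars $c_0,\dots,c_5$. With indices modulo 6, set
$$(\eta_0,\dots,\eta_5)=(c_0e_{13},\,c_1e_{23},\,c_2e_{21},\,c_3e_{31},\,c_4e_{32},\,c_5e_{12}),\qquad \xi_j=\eta_j-\eta_{j-1}.$$
Put $F_j=\ker\xi_j$ for even $j$ and $F_j=\operatorname{im}\xi_j$ for odd $j$. Let $\mathcal C^\circ\subset\mathcal M$ be the set of all points obtained in this way, and let $\mathcal C$ be its closure.

The basis defines a triangle with vertices $A_0=[e_1]$, $A_2=[e_2]$, $A_4=[e_3]$ and sides $A_1=A_0A_2$, $A_3=A_2A_4$, $A_5=A_4A_0$. For all $j$,
$$A_j\text{ is incident to }F_j\text{ and to }A_{j+1}.\tag{3}$$

**Lemma.** *The variety $\mathcal C$ is irreducible of dimension 12, and $x\in\overline{\mathcal O}_{(6,4,4)}$ on $\mathcal C$.*

**Proof.** Triangles equipped with $\eta_0,\dots,\eta_5$ form an irreducible variety of dimension $6+6$. A point of $\mathcal C^\circ$ determines the triangle, since
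$$A_0=F_0\cap\ker\xi_1,\qquad A_2=\operatorname{im}\xi_2,\qquad A_4=\operatorname{im}\xi_4.$$
Then $\xi_1,\dots,\xi_4$ determine $\eta_0,\dots,\eta_4$, and $F_0$ determines $\eta_5$. This proves the first assertion.

Let $\hat x$ be the bidiagonal operator on $E^6$ with diagonal blocks $\xi_0,\dots,\xi_5$ and identity blocks above them. All products of two equal or cyclically adjacent $\eta_j$ vanish. Therefore $(1-t\xi_j)^{-1}=(1-t\eta_{j-1})(1+t\eta_j)$, and products of these expressions telescope. For $i\le j$ we obtain
$$\sum_kt^k(\hat x^k)_{ij}=t^{\,j-i}(1-t\eta_{i-1})(1+t\eta_j).\tag{4}$$
It follows that $\hat x^6=0$ and $(\hat x^5)_{05}=1$. So $\hat x$ has type $(6,6,6)$.

To obtain $x$, restrict $\hat x$ to $E^5\oplus F_5$, which contains its image, and then divide by $F_0$, which lies in its kernel. Each step decreases every part of the Jordan type by at most one. Hence $x$ has type $(6,4,4)$ or $(5,5,4)$. ∎

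By lemma 3.1, $\mathcal C$ defines an orbital variety of dimension 79. By (4), the generic types of the leading blocks of sizes $1,2,4,6,7,8,10,12,13$ are
$$(1),\ (2),\ (3,1),\ (4,2),\ (4,3),\ (4,4),\ (5,4,1),\ (6,4,2),\ (6,4,3).$$
So this variety is $\mathcal V_{T_3}$.

**3.7** Fix a basis of $E$, with coordinates $z_1,z_2,z_3$. Write $c_0=r$, $c_j=rb_j$ for $1\le j\le4$, and $c_5=r/v$. Then
$$F_0=\{z_2=vz_3\},\qquad F_2=\{b_2z_1=b_1z_3\},\qquad F_4=\{b_3z_1=b_4z_2\},$$
$$F_1=[-1:b_1:0],\qquad F_3=[0:-b_2:b_3],\qquad F_5=[1:0:-vb_4].$$
The operators $\xi_1,\dots,\xi_4$ do not involve $c_5$. So these formulas extend to a morphism $\gamma(b,v,r)$ from $(\mathbb C^\times)^4\times\mathbb C^2$ to $\mathcal C$. Let $\gamma_0$ be its value at $b=(1,1,1,1)$, $v=r=0$.

**Lemma.** *The set $GL(E)\cdot\operatorname{im}\gamma$ contains a neighbourhood of $\gamma_0$ in $\mathcal C$.*

**Proof.** Let $\widetilde{\mathcal C}$ be the closure of the set of pairs consisting of a point of $\mathcal C^\circ$ and its triangle $(A_0,\dots,A_5)$. The projection $\widetilde{\mathcal C}\to\mathcal C$ is proper and surjective, and (3) holds on $\widetilde{\mathcal C}$.

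At $\gamma_0$, the subspaces $F_j$ and $F_{j+1}$ are not incident for $0\le j\le4$. So in a solution of (3), any one $A_j$ determines all the others. Also $F_5\subset F_0$. The points $A_0,F_5$ thus lie on both of the lines $A_5,F_0$, which forces $A_0=F_5$ or $A_5=F_0$. The coordinate triangle satisfies both equalities. It is therefore the only point of $\widetilde{\mathcal C}$ over $\gamma_0$.

This point satisfies the following open conditions:

- $A_0,A_2,A_4$ are independent;
- $F_j\ne A_{j\pm1}$ for $1\le j\le4$;
- $F_0\ne A_1$ and $F_5\ne A_4$.

The variety of all pairs satisfying these conditions and (3) is a $GL(E)$-homogeneous bundle over the space of triangles. On its fibre over the coordinate triangle, $b$, $v$ and $r$ extend to regular functions: they are read off from $(F_1,\dots,F_4)$, from $F_0$ and from $\xi_1$, respectively. So $\gamma$ is a closed embedding into this fibre, and its image is stable under the diagonal torus.

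The corresponding open subset of $\widetilde{\mathcal C}$ therefore consists of the translates of $\operatorname{im}\gamma$. The lemma follows by properness. ∎

At $\gamma(b,v,r)$, the block $(x^5)_{05}$ is the natural map $F_5\to E/F_0$, which vanishes only for $v=0$. By (4) and continuity,
$$(x^5)_{14}=-\eta_0\eta_4=-r^2b_4e_{12}.$$
So type $(5,5,4)$ requires $v=r=0$. Conversely, for $v=r=0$ we have $\xi_1=\dots=\xi_4=0$ and $F_5\subset F_0$, so the type is $(5,5,4)$.

The translates of the points $\gamma(b,0,0)$ depend on a triangle and four parameters. Near $\gamma_0$, the locus of type $(5,5,4)$ thus has codimension at least $12-10=2$ in $\mathcal C$. By lemmas 3.1 and 2.4, $\overline{\mathcal V}_{T_3}\cap\mathcal O_{(5,5,4)}$ has a component of dimension exactly 77. This completes the proof of theorem 1.4 (i).

**3.8** If $\lambda$ contains the shape of $T_i$, extend $T_i$ to a standard tableau $T$ of shape $\lambda$. Proposition 2.3 gives $\delta(T)\ge\delta(T_i)\ge1$. This proves theorem 1.4 (ii).

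## 4. Tableaux with two rows and large tableaux

**4.1 Lemma.** *Let $\mathcal I$ be a family of intervals, any two of which are nested or disjoint. Let $Y\subset\mathfrak n$ be a closed set defined by conditions on the Jordan types of the blocks $x_I$, $I\in\mathcal I$. Then $Y$ is a union of orbital varieties.*

**Proof.** It suffices to show that every nonempty set of the form
$$\{x\in\mathcal O\cap\mathfrak n:\ x_I\in\mathcal O_I\text{ for all }I\in\mathcal I\},$$
where the $\mathcal O_I$ are nilpotent orbits, has pure dimension $\frac12\dim\mathcal O$. Take the Levi factor defined by the maximal proper members of $\mathcal I$ and the remaining singletons. By induction on $n$, the conditions on proper intervals define a subset of one $\mathbf L$-orbit having pure dimension half that of the orbit. Lemma 2.2 finishes the proof. ∎

**4.2** Let $T$ have shape $(n-k,k)$. Take the entries $j$ of the second row in increasing order, and match each with the largest unmatched entry $i<j$ of the first row. This gives $k$ intervals $I=[i,j]$, pairwise nested or disjoint, of even lengths $2m_I$. The interior $[i+1,j-1]$ of each is a disjoint union of such intervals.

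The following description of the whole closure is analogous to Fung's description of the components of two-row Springer fibres [F].

**Proposition.** $\overline{\mathcal V}_T=\{x\in\mathfrak n:\ x_I^{m_I}=0\text{ for all }I\}$.

**Proof.** Call the right side $Y$. The nilpotent order of a block triangular matrix is at most the sum of the orders of its diagonal blocks. Hence $x^{n-k}=0$ on $Y$, and $Y\subset\overline{\mathcal O}_{(n-k,k)}$.

For the same reason, the conditions for the intervals strictly inside $I=[i,j]$ imply that $x_{[i,j-1]}$ and $x_{[i+1,j]}$ have order at most $m_I$. Given these conditions, the condition for $I$ is the single equation $(x^{m_I})_{ij}=0$.

So every component of $Y$ has dimension at least $\dim\mathfrak n-k=\frac12\dim\mathcal O_{(n-k,k)}$. It therefore equals $\overline{\mathcal V}_S$ for some $S$ of shape $(n-k,k)$.

By 2.1, $\pi_I(S)$ has at most $m_I$ columns. Read the second row of $S$ and then the first. By Schensted's theorem, the subword in the letters of $I$ has no increasing subsequence of length $m_I+1$. So each row of $S$ contains exactly $m_I$ elements of $I$.

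The same holds for the intervals making up the interior of $I$, so $i$ and $j$ lie in different rows. If $i$ were in the second row, then $i$ followed by the elements of $I$ in the first row would be an increasing subsequence of length $m_I+1$. Hence all $k$ right endpoints lie in the second row, and $S=T$. ∎

Together with lemma 4.1 and [M5, 4.5], this proves theorem 1.4 (iii).

**4.3** Divide $\{1,\dots,n\}$ into blocks, namely $k=\lfloor n/12\rfloor$ intervals $I_1,\dots,I_k$ of length 12 and the remaining singletons.

**Lemma.** *Let $T$ be a uniformly random standard tableau with $n$ boxes. With probability tending to $1$, the equality $\pi_{I_j}(T)=T_1$ holds for at least $k/(3\cdot12!)$ indices $j$.*

**Proof.** We may take $T$ to be the insertion tableau of a uniformly random involution $w$. Then $\pi_{I_j}(T)$ is determined by the relative order of the numbers $w(a)$, $a\in I_j$. At least one of the $12!$ orders gives $T_1$.

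Call $I_j$ *scattered* if $w(I_j)$ meets twelve different blocks. Fix $a\ne b$. The probability that $w(a)=a$ tends to $0$ [Kn, 5.1.4], and the probability that $w(a)=b$ is at most $1/(n-1)$. Given that $w(a),w(b)\notin\{a,b\}$, these two values form a uniformly random pair of the remaining elements. They then share a block with probability at most $11/(n-3)$. By Markov's inequality, at least $k/2$ intervals are scattered with probability tending to $1$.

Now conjugate $w$ by an independent, uniformly random permutation preserving every block. This changes neither the distribution of $w$ nor the set of scattered intervals. Given $w$, it makes the relative orders on the scattered intervals independent and uniform. The lemma follows from the law of large numbers. ∎

Theorem 1.4 (iv) follows from this lemma and proposition 2.3.

## 5. The boundary of an associated variety

**5.1** We use the following facts about highest weight modules of $\mathfrak{sl}_n$.

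(a) For simple $L$, the variety $V(L)$ is a union of closures of orbital varieties of one orbit $\mathcal O_L$ ([J], [BB]).

(b) Let $\mathcal L_w$ be the intersection cohomology $\mathcal D$-module of $\overline{\mathbf Bw\mathbf B/\mathbf B}$, and let $L_w$ be its simple module of global sections. Then $V(L_w)$ is the image of the characteristic variety of $\mathcal L_w$ under the moment map. It depends only on the insertion tableau $T$ of $w$, and it contains $\mathcal V_T$ ([BB], [J]). By the translation principle, every simple module with integral highest weight has the same associated variety as some $L_w$.

(c) The formal character of a highest weight module, taken up to a shift of weights, determines the components of maximal dimension of its associated variety. Indeed, the leading term of the character is a combination, with positive coefficients, of the characteristic polynomials of these components. The characteristic polynomials of all orbital varieties are linearly independent ([J], [Ho]).

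(d) The normalized character $e^{-\nu}\operatorname{ch}L(\nu)$ depends only on the set of roots integral on $\nu$ and on the values of $\nu$ on the corresponding coroots [So, Theorem 11].

**5.2 Lemma.** *For every highest weight $\nu$, the variety $V(L(\nu))$ is a union of varieties $V(L_w)$ with $\mathcal O_{L_w}=\mathcal O_{L(\nu)}$.*

**Proof.** Choose a representative of each class of coordinates of $\nu$ modulo $\mathbb Z$. This gives a decomposition $\nu=\nu_0+\epsilon$, where $\nu_0$ is integral and $\epsilon$ is orthogonal to exactly the roots integral on $\nu$. By 5.1 (d), the modules $L(\nu_0+t\epsilon)$ and $L(\nu)$ have the same normalized character for all but countably many $t$.

Take the Verma module over $\mathbb C[t]$ with highest weight $\nu_0+t\epsilon$, and divide it by the radical of its contravariant form. The weight spaces of the quotient are free, and their ranks are the generic ranks of the form. Setting $t=0$ gives a highest weight module with integral highest weight and with the normalized character of $L(\nu)$.

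By 5.1 (a) and (c), $V(L(\nu))$ is the union of the associated varieties of those composition factors of this module that have maximal Gelfand–Kirillov dimension. Now apply 5.1 (b). ∎

**5.3** It remains to prove theorem 1.5 for $L=L_w$. Write $V=V(L)$, $\mathcal O_L=\mathcal O_\lambda$ and $\dim\mathcal O=2m$. Let $X$ be the variety of partial flags $F$ with $\dim F_i/F_{i-1}=\lambda'_i$, so that
$$T^*X=\{(F,x):\ xF_i\subset F_{i-1}\text{ for all }i\}.$$
The moment map $\kappa:T^*X\to\overline{\mathcal O}_\lambda$ is a projective Poisson resolution. Its fibres are connected, because $\overline{\mathcal O}_\lambda$ is normal [KP]. Note that $\dim X=m+1$.

By 5.1 (b), we may assume that the recording tableau of $w$ is filled consecutively down its columns. Then $\mathcal L_w$ is the pullback of the intersection cohomology module $\mathcal L$ of a Schubert variety in $X$.

The module $\mathcal L$ underlies a pure Hodge module. Let $\mathcal G$ be the coherent sheaf on $T^*X$ associated with its Hodge filtration. Its support $\Lambda$ is Lagrangian, and $\kappa(\Lambda)=V$.

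We need two results of Saito.

- The sheaf $\mathcal G$ is Cohen–Macaulay [Sa, 5.1.13].
- Projective direct images of polarizable Hodge modules are strict [Sa, 5.3.1].

By Laumon's formula ([La]; see also [PS]), strictness has the following consequence. Let $b:Z\to X'$ be a projective morphism of smooth varieties and let $\mathcal N$ be such a Hodge module on $Z$. Take the derived pullback of $\operatorname{gr}\mathcal N\otimes\omega_{Z/X'}$ to $Z\times_{X'}T^*X'$, and then its derived direct image on $T^*X'$. The cohomology sheaves of the result are the sheaves $\operatorname{gr}\mathcal H^jb_+\mathcal N$. In particular, their supports are Lagrangian or empty.

**5.4** We apply this to a correspondence of the kind studied in [CDK].

Since $\mathcal O$ has codimension two, its diagram arises from $\lambda$ by replacing two columns of equal length $a=\lambda'_i=\lambda'_{i+1}$ with columns of lengths $a+1$ and $a-1$. Let $X'$ be the flag variety obtained by increasing $\dim F_i$ by one. The moment map $T^*X'\to\overline{\mathcal O}$ is an isomorphism over $\mathcal O$, so we regard $\mathcal O$ as an open subset of $T^*X'$.

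Let $Z\subset X\times X'$ be defined by $F_i\subset F'_i$ and $F_j=F'_j$ for $j\ne i$. The subbundles $Z\times_XT^*X$ and $Z\times_{X'}T^*X'$ of $T^*Z$ are transversal. Their intersection is
$$\Delta=\{(F,F',x):\ (F,F')\in Z,\ (F,x)\in T^*X,\ (F',x)\in T^*X'\},$$
with projections $\varphi:\Delta\to T^*X$ and $\psi:\Delta\to T^*X'$.

Apply 5.3 to the pullback of $\mathcal L$ along the smooth map $Z\to X$. Its associated graded sheaf is the pullback of $\mathcal G$ to $Z\times_XT^*X$. By transversality, there is a line bundle $K$ on $\Delta$ such that
$$\operatorname{supp}R\psi_*(L\varphi^*\mathcal G\otimes K)\ \text{ is Lagrangian in }T^*X'\text{, or empty.}\tag{5}$$
The part of this support lying in $\mathcal O$ is contained in $V\cap\mathcal O$.

For $(F',x)\in\mathcal O$, the matrix $x$ lies in the dense orbit of the stabilizer of $F'$ on its nilradical. So the induced map $F'_{i+1}/F'_i\to F'_i/F'_{i-1}$ is injective. The fibre of $\psi$ consists of the hyperplanes $F_i\subset F'_i$ that contain the codimension two subspace $xF'_{i+1}+F'_{i-1}$. Thus over $\mathcal O$ the map $\psi$ is a $\mathbb P^1$-bundle, and $\varphi$ embeds this bundle as a closed subvariety of $\kappa^{-1}(\mathcal O)$.

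**5.5** Suppose that $V\cap\mathcal O$ has a component $D$ that is not an orbital variety. By lemma 2.4, $\dim D=m-1$. Choose $x\in D$ at which $V\cap\mathcal O$ is smooth. From here to the end of 5.6 we work in the analytic topology.

The variety $D$ is isotropic, since it lies in $\mathcal O\cap\mathfrak n$. So there are Darboux coordinates $p_j,q_j$ on a polydisc $M\subset\mathcal O$ centred at $x$ such that
$$V\cap M=\{q_1=\dots=q_m=p_m=0\}.\tag{6}$$

By the holomorphic form of Weinstein's splitting theorem [We], a neighbourhood of $x$ in $\overline{\mathcal O}_\lambda$ is a Poisson product $M\times S$, with $M$ embedded as $M\times\{0\}$. The Hamiltonian flows of the $p_j,q_j$ lift through the proper map $\kappa$. They give a product decomposition
$$\kappa^{-1}(M\times S)=M\times\widetilde S$$
in which the symplectic form is $\sum dp_j\wedge dq_j+\omega$. Here $(\widetilde S,\omega)$ is a smooth symplectic surface, which we may take to be connected.

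Write $M=M'\times M''$, where $M'$ has coordinates $p_1,\dots,p_{m-1}$. By (6), the fibre of $V\cap(M\times S)\to M'\times S$ over the origin is the single point $x$. After shrinking the factors, this map is finite. Hence $\Lambda\cap(M\times\widetilde S)$ is finite over $M'\times\widetilde S$.

Both of these spaces have dimension $m+1$, and $\mathcal G$ is Cohen–Macaulay. So the direct image $\mathcal E$ of $\mathcal G$ on $M'\times\widetilde S$ is a vector bundle. Its rank $e$ is positive, because $x\in\kappa(\Lambda)$.

By 5.4, $\varphi$ identifies $\psi^{-1}(M)$ with an irreducible component of $M\times\kappa^{-1}(x)$. This component is $M\times C$ for a curve $C\cong\mathbb P^1$ in $\widetilde S$. Since $M$ is a polydisc, the restriction of $K$ to $M\times C$ is the pullback of a line bundle $K_C$ on $C$.

**Lemma.** *The restriction of $\mathcal E$ to $\{0\}\times C$ is a direct sum of copies of one line bundle.*

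**Proof.** The set $V\cap M$ has dimension $m-1$, so the complex in (5) vanishes on $M$. Push it forward to $M'$. By the projection formula, the derived direct image of $\mathcal E|_{M'\times C}\otimes K_C$ on $M'$ is zero. By base change, $\mathcal E|_{\{0\}\times C}\otimes K_C$ has no cohomology. A vector bundle on $\mathbb P^1$ with no cohomology is a sum of line bundles of degree $-1$. ∎

**5.6** We finish with a trace argument, suggested by Gabber's proof of the involutivity of characteristic varieties [G].

Multiplication by $p_m$ and $q_m$ defines commuting endomorphisms $f$ and $g$ of $\mathcal E$. Let $d$ denote the differential along $\widetilde S$, and in a local frame put
$$\theta=\operatorname{tr}(f\,dg).$$
A change of frame alters $\theta$ by a term $\operatorname{tr}(f[\alpha,g])=\operatorname{tr}(\alpha[g,f])=0$, where $\alpha$ is a matrix of one-forms. So $\theta$ and $d\theta=\operatorname{tr}(df\wedge dg)$ are globally defined.

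Over a small general open subset of $M'\times\widetilde S$, the set $\Lambda$ is a disjoint union of graphs. Filtering $\mathcal G$ by the powers of the ideal of $\Lambda$ gives there a frame in which $f$ and $g$ are both triangular. Each pair $(f_s,g_s)$ of diagonal entries is the restriction of $(p_m,q_m)$ to one of the graphs.

The graphs are Lagrangian, and $p_1,\dots,p_{m-1}$ are constant along $\widetilde S$. Therefore $df_s\wedge dg_s=-\omega$ for each $s$. By analytic continuation,
$$\operatorname{tr}(df\wedge dg)=-e\,\omega\quad\text{on }M'\times\widetilde S.\tag{7}$$

On the other hand, lemma 5.5 gives a local frame along $\{0\}\times C$ in which $f$ and $g$ are constant matrices. Extend it to a frame near a point of this curve. At that point, every entry of $df$ and $dg$ annihilates the tangent line to $C$. Since $\widetilde S$ is a surface, $\operatorname{tr}(df\wedge dg)$ vanishes there. This contradicts (7), because $\omega$ is nondegenerate and $e>0$. Theorem 1.5 is proved. ∎

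**5.7 Lemma.** *If $\mathcal V_T$ is weakly quantizable, then so is $\mathcal V_{\pi_I(T)}$ for every interval $I$.*

**Proof.** Let $V(L)=\overline{\mathcal V}_T$, and let $u$ be a highest weight vector of $L$. Let $\mathfrak s$ be the special linear subalgebra on $I$, with lower triangular part $\mathfrak n_I^-$. Then $L_I=U(\mathfrak s)u$ is a simple highest weight module of $\mathfrak s$.

Let $J\subset S(\mathfrak n^-)$ be the associated graded ideal of the annihilator of $u$ in $U(\mathfrak n^-)$. For weights in the root lattice of $\mathfrak s$, the weight spaces of $U(\mathfrak n^-)$ and $U(\mathfrak n^-_I)$ coincide. So the corresponding ideal for $L_I$ is $J\cap S(\mathfrak n_I^-)$.

Hence $V(L_I)$ is the closure of $\{x_I:x\in V(L)\}$. By 2.1, this is $\overline{\mathcal V}_{\pi_I(T)}$. ∎

In each example of theorem 1.4 (i), the orbit $\mathcal O_\mu$ has codimension two in the closure of the larger orbit. So theorem 1.5 shows that $\mathcal V_{T_1},\mathcal V_{T_2},\mathcal V_{T_3}$ are not weakly quantizable. By the lemma, neither is any $\mathcal V_T$ with $\pi_I(T)=T_1$ for some $I$. By lemma 4.3, the proportion of such $T$ tends to $1$. This proves corollary 1.5.
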